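# Quantum bounce and inflation from a single wave function in the de Broglie-Bohm interpretation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flat Friedmann-Lemaître-Robertson-Walker universe with a scalar field is studied in the de Broglie-Bohm (dBB) interpretation, with the inflaton potential kept in the Wheeler-DeWitt equation. Earlier dBB models of a bounce followed by slow-roll inflation drop the potential before quantizing and restore it classically. We remove this approximation for a class of log-concave potentials that includes the monomial and Starobinsky models. For kinetic-dominated packets with a general smooth envelope of compact support, we prove that the trajectories of the exact wave function contract, bounce and inflate, with a probability tending to one as the comoving volume $\mathcal V$ grows. They converge at the rate $1/\mathcal V$ to solutions of a quantum Friedmann equation that contains the potential. The stiff-matter equation of Vicente, Ramos and Magalhães is the special case of a Lorentzian flux profile and vanishing potential. The number of *e*-folds is bounded on both sides without the slow-roll approximation, which gives an explicit sufficient condition on the bounce parameters.

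## I. INTRODUCTION

The hot big bang model describes the Universe from nucleosynthesis to the present, and an early stage of inflation accounts for its flatness, its homogeneity and the seeds of its structure. Inflating spacetimes are nevertheless incomplete to the past [1]. Bouncing models address this problem by joining the expansion to an earlier contraction.

The two ideas can be combined. In loop quantum cosmology (LQC), a kinetic-dominated bounce typically leads to inflation [2–4]. A similar scenario has been proposed for the Wheeler-DeWitt (WDW) equation in the de Broglie-Bohm (dBB) interpretation, where the wave function guides a definite geometry [5]. Vicente, Ramos and Magalhães [6] derived a quantum Friedmann equation for a Gaussian state (see also Ref. [7]), estimated the duration of the subsequent inflation, and constrained the bounce parameters. Their background has since been compared with Planck data [8]. In both works the potential is set to zero in the WDW equation, so the wave function does not describe inflation. The passage to an inflating solution is assumed.

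Related work leaves the same gap. For a free massless field, bounces caused by interference between contracting and expanding packets are well understood [9–11], and they have been matched to classical phases with a potential [12]. Bohmian trajectories with the potential retained have been obtained for exponential potentials [13,14] and for particular dark-sector potentials [15,16]. To our knowledge, no solution of the WDW equation with a monomial or Starobinsky potential has been shown to guide a universe through a bounce and then through inflation.

The purpose of this work is to prove that such solutions exist and to determine their trajectories. We treat a whole class of potentials and packet shapes, with no matching between quantum and classical regimes. The quantum Friedmann equation of Ref. [6] follows as a special case, and its approximate count of *e*-folds is replaced by inequalities.

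Several of our tools are known. The WKB expansion with an energy estimate is due to Lax [17], and WKB packets in minisuperspace were studied in Ref. [18]. Flux conservation has been used to locate trajectories in quantum mechanics [19] and in the massless model [11]. For the Schrödinger equation, limiting Bohmian measures of two-wave states were computed in Ref. [20], and convergence of trajectories for one wave before caustics was proved in Ref. [21]. The logarithmic growth of the field during kination is also standard [2,22]. What we add is control of the exact trajectories through the interference region and up to the end of inflation.

Section II gives the classical model. In Sec. III we quantize it and derive the quantum Friedmann equation. Section IV follows the exact trajectories through each phase, and Sec. V constrains the parameters. The results are collected in Sec. VI, and Sec. VII concludes. Technical proofs are in the Appendices. We set $c=\hbar=1$ and $\kappa^2=8\pi/m_{\rm Pl}^2$.

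## II. CLASSICAL BACKGROUND MODEL

For a flat region of comoving volume $\mathcal V$, the action is

$$
\mathcal S=\mathcal V\int dt\left[-\frac{3a\dot a^2}{\kappa^2}+\frac{a^3\dot\phi^2}{2}-a^3V(\phi)\right].\tag{2.1}
$$

We fix a scale factor $a_0$ and a density $\rho_0$. With the time variable $T$ of Ref. [6], for which $dt=a^3dT$, we define

$$
\alpha=\ln\frac a{a_0},\quad x=\frac{\kappa\phi}{\sqrt6},\quad U=\frac V{\rho_0},\quad \tau=\lambda T,\quad \lambda^2=\frac{\kappa^2\rho_0a_0^6}{3}.\tag{2.2}
$$

From now on $V$ and $U$ are regarded as functions of $x$. The action becomes

$$
\mathcal S=\frac1{2\varepsilon}\int d\tau\,(x_\tau^2-\alpha_\tau^2-M^2),\qquad M^2=e^{6\alpha}U,\qquad \varepsilon=\frac{\kappa^2}{6\lambda\mathcal V}.\tag{2.3}
$$

In a noncompact flat universe $\mathcal V$ is an infrared regulator, which is removed by taking $\varepsilon\to0$. With $g=U_x/(2U)$, the constraint and the equations of motion read

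$$
\alpha_\tau^2=x_\tau^2+M^2,\qquad \alpha_{\tau\tau}=3M^2,\qquad x_{\tau\tau}=-gM^2.\tag{2.4}
$$

Let a prime denote $d/d\alpha$. Where $V>0$, both contracting and expanding solutions obey

$$
x'=y\equiv\tanh\eta,\qquad \eta'=-3y-g(x).\tag{2.5}
$$

The energy density satisfies

$$
\rho=\frac{V}{1-y^2},\qquad (\ln\rho)'=-6y^2,\tag{2.6}
$$

so $\ddot a>0$ exactly when $y^2<1/3$. We will also use

$$
K\equiv\eta+3x+\tfrac12\ln U=3x+\ln\left[(1+y)\sqrt{\rho/\rho_0}\right],\qquad K'=-g(1-y).\tag{2.7}
$$

We make three assumptions on the potential.

- **(P1)** $V$ is smooth and nonnegative.
- **(P2)** For $x>0$ it is positive, increasing and log-concave: $g>0$ and $g_x\le0$.
- **(P3)** There is an $x_f>0$ with $g(x_f)\le\sqrt3$ such that a classical solution which, as $a$ grows, reaches $x=0$ from the right never returns to $x_f$.

At leading slow-roll order, log-concavity means $1-n_s\ge r/8$, where $n_s$ is the spectral index and $r$ the tensor-to-scalar ratio. The value $g=\sqrt3$ marks the usual end of slow roll. Condition (P3) says that the later oscillations do not carry the field back into the inflationary region.

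Appendix C verifies (P3) for all the potentials of Ref. [6]. These are the monomials with integer $n\ge1$,

$$
V=\frac{V_0}{2n}\left(\frac\phi{m_{\rm Pl}}\right)^{2n},\qquad g=\frac nx,\qquad x_f=\frac n{\sqrt3},\tag{2.8}
$$

and the Starobinsky potential,

$$
V=V_0(1-e^{-2x})^2,\qquad g=\frac2{e^{2x}-1},\qquad x_f=0.4.\tag{2.9}
$$

In the latter case $x_f$ lies about $0.03$ slow-roll *e*-folds before the point where $g=\sqrt3$.

## III. QUANTUM BACKGROUND MODEL WITH THE POTENTIAL

Reference [6] quantizes in the variables $(a,T)$, in which the potential depends on a momentum. We use $(\alpha,x)$, where it acts by multiplication. With the Laplace-Beltrami ordering, the WDW equation is

$$
P\Psi\equiv\varepsilon^2(\partial_\alpha^2-\partial_x^2)\Psi+M^2\Psi=0.\tag{3.1}
$$

Write $\Psi=|\Psi|e^{iS/\varepsilon}$ and $q=(\alpha,x)$. The guidance equation and the conserved current are

$$
\frac{dq}{d\tau}=v\equiv(-\partial_\alpha S,\partial_xS),\qquad J=|\Psi|^2v,\qquad \nabla\cdot J=0,\tag{3.2}
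$$

where $\nabla=(\partial_\alpha,\partial_x)$ and the dot is the Euclidean product.

The presence of $V$ in Eq. (3.1) does not by itself produce inflation. Consider the history of Ref. [6], which in our variables is

$$
\alpha=\sqrt{b^2+\tau^2},\qquad x=x_B+\tau,\qquad b=\lambda T_0.\tag{3.3}
$$

Its bounce occurs at $a_B=a_0e^b$, with $\rho_B=\rho_0e^{-6b}$. Any bounded segment of it extends to a graph with $|d\alpha/dx|\le{\rm const}<1$, which is a Cauchy surface for Eq. (3.1). Choose data that on the segment satisfy

$$
\Psi=\exp\left[\frac{ib}\varepsilon\arctan\frac\tau b\right],\qquad(\partial_\alpha+\alpha_\tau\partial_x)\Psi=0.\tag{3.4}
$$

Then $\alpha_\tau S_\alpha+S_x=1-\alpha_\tau^2$ and $S_\alpha+\alpha_\tau S_x=0$, which give $v=(\alpha_\tau,1)$. The segment is therefore an exact trajectory for every potential and every volume, even if it is so long that $V$ dominates the energy. Whether inflation occurs depends on the state.

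The states we study are the exact solutions of Eq. (3.1) with

$$
\Psi(0,x)=2A(x)e^{ix/\varepsilon},\qquad\partial_\alpha\Psi(0,x)=0.\tag{3.5}
$$

The phase corresponds to a kinetic energy density $\rho_0$ at $a=a_0$, with $\dot\phi>0$. The Gaussian of Ref. [6] obeys the same Neumann condition at $a_0$. The envelope $A$ is any smooth function, independent of $\varepsilon$, that is positive on an interval $(z_1,z_2)$ and zero outside it. We define and normalize

$$
f=A^2\sqrt{1+U},\qquad\Phi(z)=\int_{-\infty}^zf,\qquad\Phi(z_2)=1.\tag{3.6}
$$

We require the packet to lie above $x_f$ and to be kinetic dominated:

$$
z_1>x_f,\qquad 3V(z_2)\,e^{3(z_2-z_1)}\le\rho_0.\tag{3.7}
$$

Since $J^\alpha=0$ at $\alpha=0$, the current has the stream function

$$
F(\alpha,x)=\int_0^\alpha J^x\,d\tilde\alpha,\qquad J=(-\partial_xF,\partial_\alpha F).\tag{3.8}
$$

The function $F$ is constant along trajectories and vanishes at $\alpha=0$. Hence, at any volume, a trajectory with $F\ne0$ never reaches $a_0$.

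To compute $F$ we use two families of classical solutions, which we call rays. To define them on the whole half-plane $\alpha\ge0$, we modify $U$ below a point $x_1$ slightly smaller than $x_f$, so that $0<g<3$ and $g_x\le0$ everywhere. This is only a device. Appendix C shows that in the region $x\ge x_f$ it changes $\Psi$ by less than any power of $\varepsilon$.

Let $X_\pm(\alpha,z)$ solve Eq. (2.5) with $x=z$ and $\sinh\eta=\pm U(z)^{-1/2}$ at $\alpha=0$. The $+$ rays expand and the $-$ rays contract, with velocities

$$
v_\pm=\pm M(\cosh\eta_\pm,\sinh\eta_\pm).\tag{3.9}
$$

At $\alpha=0$ these equal $(\pm\sqrt{1+U},1)$. Appendix A proves the following properties.

- **(R1)** There are no caustics. Each map $z\mapsto X_\pm(\alpha,z)$ is an increasing diffeomorphism, whose inverse we denote by $z_\pm(\alpha,x)$.
- **(R2)** At every point $\eta_+>\eta_-$. As $\alpha$ grows, $z_-$ strictly increases along $+$ rays and $z_+$ strictly decreases along $-$ rays.
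- **(R3)** Every ray from $[z_1,z_2]$ crosses $x=x_f$ exactly once, with $y<0$.
- **(R4)** The overlap region $D=\{z_1\le z_+\le z_-\le z_2\}$ is compact and lies in $z_1\le x\le z_2$. On $D$ one has $y_+>1/\sqrt3$ and

$$
|z_\pm-(x\mp\alpha)|\le\tfrac16U(z_2)e^{6\alpha}.\tag{3.10}
$$

By (R1), the method of characteristics gives smooth Hamilton-Jacobi functions $S_\pm$ with $S_\pm(0,x)=x$ and $(-\partial_\alpha S_\pm,\partial_xS_\pm)=v_\pm$. Define the smooth nonnegative amplitudes $A_\pm$ by

$$
A_\pm^2=\frac{f(z_\pm)\,\partial_xz_\pm}{M\cosh\eta_\pm}.\tag{3.11}
$$

They equal $A$ at $\alpha=0$. Because $z_\pm$ is constant along its own rays,

$$
A_\pm^2v_\pm=\pm(\partial_x,-\partial_\alpha)\Phi(z_\pm),\tag{3.12}
$$

and these currents are conserved. Appendices B and C show that the exact solution is

$$
\Psi=B_+e^{iS_+/\varepsilon}+B_-e^{iS_-/\varepsilon}+R.\tag{3.13}
$$

Here $B_\pm=A_\pm+O(\varepsilon)$ in $C^3$, the support of $B_\pm$ lies in that of $A_\pm$, and $\partial^\beta R=O(\varepsilon^{4-|\beta|})$ for $|\beta|\le3$. These estimates are uniform on compact subsets of $\{\alpha\ge0,\ x\ge x_f\}$.

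With $\theta=S_+-S_-$ and $\bar J=A_+^2v_++A_-^2v_-$, we obtain

$$
\begin{aligned}
J&=\bar J+A_+A_-(v_++v_-)\cos(\theta/\varepsilon)+O(\varepsilon),\\
|\Psi|^2&=A_+^2+A_-^2+2A_+A_-\cos(\theta/\varepsilon)+O(\varepsilon).
\end{aligned}\tag{3.14}
$$

The interference term is not small. However, $\partial_\alpha\theta=-M(\cosh\eta_++\cosh\eta_-)$ never vanishes, so one integration by parts shows that this term contributes only $O(\varepsilon)$ to Eq. (3.8). Using Eq. (3.12),

$$
F=\bar F+O(\varepsilon),\qquad \bar F\equiv\Phi(z_-)-\Phi(z_+)=\int_{z_+}^{z_-}f(z)\,dz.\tag{3.15}
$$

The level curves of $\bar F$ are the orbits of

$$
\frac{d\bar q}{d\tau}=\bar v\equiv\frac{A_+^2v_++A_-^2v_-}{A_+^2+A_-^2}.\tag{3.16}
$$

Section IV proves that the exact trajectories converge to these histories, including their time dependence.

Let $\nu=2A_+A_-/(A_+^2+A_-^2)$ be the visibility of the interference fringes. From Eq. (3.9),

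$$
(\bar v^\alpha)^2-(\bar v^x)^2=M^2\left[1-\nu^2\cosh^2\frac{\eta_+-\eta_-}{2}\right].
$$

Along Eq. (3.16), $H=\lambda\bar v^\alpha/a^3$ and $\rho\equiv\dot\phi^2/2+V=\rho_0e^{-6\alpha}[(\bar v^x)^2+M^2]$. Therefore

$$
\boxed{\,H^2=\frac{\kappa^2}{3}\left[\rho-\nu^2\,V\cosh^2\frac{\eta_+-\eta_-}{2}\right].}\tag{3.17}
$$

This quantum Friedmann equation and its first integral $\bar F$ are the main results of this section. The correction is determined by classical rays and by the profile $f$. It vanishes outside $D$.

To recover Ref. [6], take

$$
f(z)=\frac{\mathcal Nb}{b^2+(z-x_B)^2}\quad\text{for }|z-x_B|\le\ell,\qquad\ell>b,\tag{3.18}
$$

with a smooth cutoff beyond $\ell$. While both $z_\pm$ lie in this range, $\bar F$ is a sum of two arctangents, and the curve $\bar F=\pi\mathcal N/2$ is

$$
(z_--x_B)(x_B-z_+)=(\lambda T_0)^2.\tag{3.19}
$$

Now let the overall scale of $V$ tend to zero. Then $z_\pm\to x\mp\alpha$, with the error bounded by Eq. (3.10), while $v_\pm\to(\pm1,1)$ and $A_\pm^2\to f(z_\pm)$. Equation (3.19) becomes Eq. (3.3). On this curve $f(z_\pm)=\mathcal Nb/[2\alpha(\alpha\mp\tau)]$, so $\nu=b/\alpha$. The factor multiplying $\nu^2$ in Eq. (3.17) tends to $\rho$, and $\alpha=b-\frac16\ln(\rho/\rho_B)$. Hence

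$$
H^2=\frac{\kappa^2}3\rho\left\{1-\left[1-\frac{\ln(\rho/\rho_B)}{6\lambda T_0}\right]^{-2}\right\},\tag{3.20}
$$

which is Eq. (3.16) of Ref. [6].

Other profiles give other bounces. In the same limit, symmetric tails $f\propto e^{-3|z-x_B|}$ give $a^3=a_B^3\cosh3\tau$ and $\nu^2=\rho/\rho_B$, which is the form found in LQC.

## IV. BACKGROUND DYNAMICS

We now follow the trajectories of the exact wave function. Their velocity does not converge inside $D$, where $\Psi$ may also have nodes. We therefore work with two quantities that are insensitive to the fringes. One is $F$, and the other is $\sigma=S_++S_-$. By Eq. (3.9) and (R2), $\sigma$ advances at the same positive rate along both families of rays:

$$
v_+\cdot\nabla\sigma=v_-\cdot\nabla\sigma=h\equiv M^2[\cosh(\eta_+-\eta_-)-1]>0.\tag{4.1}
$$

### A. Initial conditions

For $0<c<1$, let $\Gamma_c=\{\bar F=c\}$. On this set at least one of $z_\pm$ lies in $(z_1,z_2)$, so $\bar J\cdot\nabla\sigma=(A_+^2+A_-^2)h>0$. Thus $\Gamma_c$ is a smooth one-dimensional manifold along which $\sigma$ increases. It contains no closed loop and does not meet $\alpha=0$.

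Outside $D$, either $z_+<z_1$ or $z_->z_2$. By (R2) and (R4), the part of $\Gamma_c$ outside $D$ then consists of exactly two half-rays, one contracting and one expanding, with labels

$$
z_{\rm in}=\Phi^{-1}(c),\qquad z_{\rm out}=\Phi^{-1}(1-c).\tag{4.2}
$$

Since $D$ is compact, $\Gamma_c$ is a single curve joining these two ends. It follows that $(\sigma,\bar F)$ are smooth coordinates on $\{0<\bar F<1\}$.

Fix $0<\delta<1/2$ and consider the tube

$$
\mathcal T=\{\delta/2\le\bar F\le1-\delta/2,\ x\ge x_f\}.
$$

By (R3) it is compact. It meets the line $x=x_f$ in an entry segment, where only the contracting wave is present, and an exit segment, where only the expanding wave is present.

For small $\varepsilon$, Eq. (3.14) gives $\partial_\alpha F=J^x>0$ on the entry segment and $J^x<0$ on the exit segment. By Eq. (3.15), $F$ takes each value $c\in[\delta,1-\delta]$ exactly once on each. We start the trajectory $q_c$ at the entry point with $F=c$, at $\tau=0$. As in Refs. [11,14], we weight trajectories by their flux, so the probability element is $dc$.

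### B. Bounce phase

By Sard's theorem, almost every $c$ is a regular value of the smooth function $F$. For such a $c$, the set $\{F=c\}\cap\mathcal T$ is a compact one-dimensional manifold. By Eq. (3.15), it misses the sides of the tube when $\varepsilon$ is small. Its only boundary points are then the entry and exit points, so an arc joins them.

On this arc $J\neq0$, and hence $\Psi\ne0$. The guidance velocity is smooth and nonzero there, and the arc is traversed in finite time. The trajectory starts contracting and ends expanding, so it bounces, at a scale factor larger than $a_0$.

We next compare the time dependence with that of the solution $\bar q_c$ of Eq. (3.16), also started at $x_f$ at $\tau=0$. Equations (3.14) and (4.1) give

$$
J\cdot\nabla\sigma=h|\Psi|^2+O(\varepsilon),\tag{4.3}
$$

because the fringes on the two sides agree.

Let $\hat q(\tau)$ be the point of $\Gamma_c$ with the same value of $\sigma$ as $q_c(\tau)$. By Eq. (3.15) and compactness, this point exists and $|q_c-\hat q|=O(\varepsilon)$. Write $\hat q(\tau)=\bar q_c(\Theta(\tau))$. Since $\bar v\cdot\nabla\sigma=h$,

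$$
\frac{d\Theta}{d\tau}=\frac{(v\cdot\nabla\sigma)(q_c)}{h(\hat q)}=1+O(\varepsilon)+\frac{O(\varepsilon)}{|\Psi|^2}.\tag{4.4}
$$

The initial and final values of $\Theta$ differ from the entry and exit times of $\bar q_c$ by $O(\varepsilon)$. Therefore

$$
\sup_\tau|\Theta-\tau|\le C\varepsilon\left[1+\int d\tau\,(1+|\Psi|^{-2})\right].
$$

The integral can be large for a trajectory that passes near a node, but its average over $c$ is bounded. Indeed, Eqs. (3.2) and (3.8) give the area element $d\alpha\,dx=|\Psi|^{-2}dc\,d\tau$, so

$$
\int dc\int d\tau\,(1+|\Psi|^{-2})\le\int_{\mathcal T}(|\Psi|^2+1)\,d\alpha\,dx=O(1).
$$

Stop both curves at their exit points. Since $\bar q_c$ is Lipschitz uniformly in $c$, we conclude that

$$
\int_\delta^{1-\delta}dc\;\sup_{\tau\ge0}|q_c(\tau)-\bar q_c(\tau)|\le C\varepsilon.\tag{4.5}
$$

The same argument works in cosmic time, because $dt/d\tau=a^3/\lambda$ is smooth and positive on $\mathcal T$.

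### C. Postbounce transition phase

On compact parts of the outgoing tube outside $D$, the amplitude $B_-$ vanishes and $A_+$ is bounded below. Equation (3.13) then gives $\Psi=e^{iS_+/\varepsilon}[A_++O(\varepsilon)]$, with the error measured in $C^3$. Hence $v=v_++O(\varepsilon^2)$ in $C^2$. In particular, the exact trajectory satisfies $-\dot H/H^2=3y_+^2+O(\varepsilon^2)$ and stays within $O(\varepsilon)$ of the ray $z=z_{\rm out}$.

Along this ray, $y$ decreases to zero while the field climbs to a turning point $x_*$. Equations (2.5) and (2.7) give

$$
K(0)-K_*=\int_0^{y(0)}\frac{g\,dy}{(1+y)(3y+g)},
$$

where $K(0)=3z+\ln[1+\sqrt{1+U(z)}]$ and $K_*=3x_*+\frac12\ln U(x_*)$. The integrand is positive and increases with $g$, and $g\le g(z)$ during the climb. It follows that

$$
4e^{-2\Delta(g(z))}\le U(x_*)\,e^{6(x_*-z)}\le\left[1+\sqrt{1+U(z)}\right]^2,\tag{4.6}
$$

with

$$
\Delta(g)=\int_0^1\frac{g\,dy}{(1+y)(3y+g)}=\frac g{3-g}\ln\frac{3+g}{2g}<\ln2.\tag{4.7}
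$$

For example, $g(z)=1/6$ gives $\Delta\simeq0.13$. This fixes $x_*$ to within $0.05$ when $U(z)\ll1$.

### D. Inflationary phase

Inflation begins during the climb, when $y=1/\sqrt3$. By (R4) this happens outside $D$. After the turning point $y<0$, and $u=3y+g$ satisfies

$$
u'=-3(1-y^2)u+g_xy\ge-3(1-y^2)u.
$$

Thus $u$ stays positive. Consequently $|y|$ grows monotonically, and $|y|<g/3\le1/\sqrt3$ down to $x_f$. The acceleration is never interrupted.

Define the slow-roll integral

$$
N_{\rm sr}(x)=\int_{x_f}^x\frac{3\,d\tilde x}{g(\tilde x)}.\tag{4.8}
$$

For the descent we use the identity $g\,d\alpha=-3dx-d\eta$. The number of *e*-folds from the onset of inflation to $x_f$ is then exactly

$$
N(z)=N_{\rm sr}(x_*)+\int_{\rm climb}\frac{|dy|}{(1-y^2)(3y+g)}+\int_{\rm descent}\frac{|dy|}{(1-y^2)g}.\tag{4.9}
$$

In both integrals $|y|\le1/\sqrt3$ and $g\ge g_*\equiv g(x_*)$. The first is therefore at most $\frac12\ln(1+\sqrt3/g_*)$. In the second we also have $g\ge3|y|$, so it is at most $\frac12+\frac12\ln(\sqrt3/g_*)$. Hence

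$$
N_{\rm sr}(x_*)<N(z)\le N_{\rm sr}(x_*)+\frac12+\ln\left(1+\frac{\sqrt3}{g_*}\right).\tag{4.10}
$$

The crossings of $y=1/\sqrt3$ and of $x=x_f$ are both transversal. The last uninterrupted stage of acceleration of the exact trajectory, counted up to $x_f$, therefore lasts

$$
N_{\rm inf}=N(z_{\rm out})+O(\varepsilon).\tag{4.11}
$$

Reference [6] evaluates the slow-roll integral at the onset of acceleration. Equation (4.10) shows that the relevant point is the higher value $x_*$.

## V. CONSTRAINTS ON THE MODEL PARAMETERS

We now require $N_{\rm inf}\ge60$. Define $x_{60}$ by $N_{\rm sr}(x_{60})=60$. Equations (4.6) and (4.7) give $V(x_*)e^{6x_*}>\rho_0e^{6z_{\rm out}}$. Since $Ve^{6x}$ is increasing, Eq. (4.10) gives $N(z_{\rm out})>60$ whenever

$$
z_{\rm out}\ge z_{60}\equiv x_{60}-\frac16\ln\frac{\rho_0}{V(x_{60})}.\tag{5.1}
$$

By Eq. (4.2), $z_{\rm out}$ is distributed with density $f$. Taking $\varepsilon\to0$ and then $\delta\to0$, we obtain

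$$
\liminf_{\mathcal V\to\infty}{\rm Prob}(N_{\rm inf}\ge60)\ge1-\Phi(z_{60}).\tag{5.2}
$$

The right-hand side equals one if $z_1\ge z_{60}$.

The condition can also be expressed through prebounce data. Suppose that the incoming classical solution has density $\rho_p$ at a field value $x_p$, and that $x$ grows monotonically from there to $z_{\rm in}$. Equation (2.6) gives $|d\ln\rho/dx|\le6$, so $\rho_0\le\rho_pe^{6(z_{\rm in}-x_p)}$. Condition (5.1) therefore holds if

$$
\rho_0\,e^{3(z_{\rm out}-z_{\rm in})}\ge\rho_{60}\equiv\sqrt{\rho_pV(x_{60})}\;e^{3(x_{60}-x_p)}.\tag{5.3}
$$

For the median history $c=1/2$ of any profile, $z_{\rm out}=z_{\rm in}$, and the condition is simply $\rho_0\ge\rho_{60}$.

For the history (3.19), the arctangent formula gives

$$
c=\Phi(x_B+b^2/\ell)-\Phi(x_B-\ell)=\Phi(x_B+\ell)-\Phi(x_B-b^2/\ell).
$$

Hence $z_{\rm in}\le x_B+b^2/\ell$ and $z_{\rm out}\ge x_B-b^2/\ell$. In terms of the parameters $T_0$ and $\rho_B=\rho_0e^{-6\lambda T_0}$ of Ref. [6], a sufficient condition is

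$$
\rho_B\exp\left[6\lambda T_0\left(1-\frac{\lambda T_0}{\ell}\right)\right]\ge\rho_{60}.\tag{5.4}
$$

The allowed width $\ell$ is limited by Eq. (3.7).

## VI. RESULTS

The preceding derivations and the Appendices establish the following statement.

**Theorem.** *Let $V$ satisfy (P1)–(P3), and let $\Psi$ be the exact solution of Eq. (3.1) with the data (3.5)–(3.7). For every $0<\delta<1/2$ there are constants $C,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$:*

1. *For almost every $c\in[\delta,1-\delta]$, the trajectory $q_c$ enters at $x_f$ contracting, bounces at some $a>a_0$, and returns to $x_f$ expanding. It is smooth and meets no node.*
2. *Along each of these trajectories, $|\Phi(z_-)-\Phi(z_+)-c|\le C\varepsilon$.*
3. *The trajectories converge, in the sense of Eq. (4.5), to histories that obey Eq. (3.17).*
4. *Each one inflates, with $|N_{\rm inf}-N(z_{\rm out})|\le C\varepsilon$, where $N$ obeys the bounds (4.6) and (4.10).*

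Table I lists the threshold $\rho_{60}$ for the four models of Ref. [6]. We use the normalizations and the incoming solution adopted there, namely $V/(\dot\phi^2/2)=1/3$ at the point where $g=3\sqrt3/2$. This gives $\rho_p=4V(x_p)$. The choice serves only as an example, since Eq. (5.3) holds for other incoming data as well. The entries follow by substitution, with $x_{60}^2=40n+n^2/3$ for the monomials and $e^{2x_{60}}-2x_{60}=80+e^{0.8}-0.8$ for the Starobinsky potential.

**TABLE I.** Sufficient thresholds for 60 *e*-folds in Eqs. (5.3) and (5.4), rounded upward.

| Model | $V_0/m_{\rm Pl}^4$ | $x_p$ | $x_{60}$ | $\rho_{60}/m_{\rm Pl}^4$ |
|---|---|---|---|---|
| Quadratic | $1.355\times10^{-12}$ | 0.385 | 6.35 | $4.7\times10^{-5}$ |
| Quartic | $1.373\times10^{-13}$ | 0.770 | 9.02 | $1.1\times10^{-2}$ |
| Sextic | $4.563\times10^{-15}$ | 1.155 | 11.09 | $0.39$ |
| Starobinsky | $1.497\times10^{-13}$ | 0.285 | 2.23 | $4.4\times10^{-11}$ |

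The theorem has three limitations. First, we have not computed $C$ and $\varepsilon_0$. They depend on $U$, $A$ and $\delta$, and so on the duration of inflation. The theorem concerns large volumes and makes no claim for a cell of Planck size.

Second, the instantaneous Hubble rate oscillates inside $D$ because of the fringes. Equation (3.17) governs the limiting history. The curvature is finite on each trajectory of the theorem, but we do not bound it uniformly in $\mathcal V$. This does not affect the mode equation used in Ref. [8] at fixed wave number $k$. With $\psi_k=\mu_k/a$, that equation reads $d^2\psi_k/dT^2+k^2a^4\psi_k=0$, whose solutions depend continuously on $a(T)$ in the uniform norm.

Third, we do not follow the trajectories through the oscillatory stages before entry and after exit. There we have only the exact bound $a>a_0$.

## VII. CONCLUSIONS

We have shown that a single exact solution of the WDW equation, with the inflaton potential included, guides a universe from contraction through a bounce to the end of slow roll. The proof covers the monomial and Starobinsky potentials and a general family of packet shapes. Log-concavity prevents caustics, the stream function locates the trajectories, and the sum of the two WKB phases determines their time dependence.

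The resulting Friedmann equation (3.17) contains that of Ref. [6] as a special case. The logarithmic correction found there corresponds, in the present quantization, to a Lorentzian flux profile. Observational bounds on the form of this correction therefore constrain the state of the Universe. The classical inflationary phase, which earlier treatments assumed, follows from the separation of the two packets.

Natural next steps are to obtain explicit constants at finite volume and to compute scalar perturbations on these backgrounds.

## APPENDIX A: PROPERTIES OF THE CLASSICAL RAYS

Here $U$ is the modified potential, so $0<g<3$ and $g_x\le0$ on the whole line. Solutions of Eq. (2.5) exist for all $\alpha$. Since $\eta'=-g<0$ at $\eta=0$, a ray with $y<0$ keeps $y<0$.

**(R1).** Let $\xi=\partial_zX_\pm$ and $\zeta=\partial_z(\eta+3X_\pm)$. Equation (2.5) gives

$$
\xi'=(1-y^2)(\zeta-3\xi),\qquad\zeta'=-g_x\xi,\tag{A1}
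$$

with $\xi(0)=1$ and $\zeta(0)=3-g(z)y(0)>0$. While $\xi>0$, the function $\zeta$ cannot decrease, so $\xi'\ge-3\xi$. Hence $\xi\ge e^{-3\alpha}$ for all $\alpha\ge0$. The map is onto because $|X_\pm-z|\le\alpha$.

**(R2).** If $\eta_+=\eta_-$ at some point, the two rays through it would coincide by uniqueness. This is impossible, since their slopes at $\alpha=0$ have opposite signs. By continuity, $\eta_+>\eta_-$ everywhere. The remaining claims follow from

$$
(\partial_\alpha+y_\pm\partial_x)z_\mp=\pm(y_+-y_-)\,\partial_xz_\mp .
$$

**(R3).** While $y\ge0$, Eq. (2.7) gives $3x+\frac12\ln U\le K(0)$. Each ray is therefore bounded above, and $g\ge g_m>0$ along it. Then $\eta'\le-g_m/2$ whenever $y\ge-g_m/6$. After a finite interval $y$ stays below $-g_m/6$, so the ray reaches $x_f$. It cannot cross $x_f$ again, because $y$ remains negative.

**(R4).** Define $\alpha_1$ by $U(z_2)e^{6\alpha_1}=2/3$. On every ray $\rho>\rho_0e^{-6\alpha}$, by Eq. (2.6). At points with $x\le z_2$ and $\alpha\le\alpha_1$, it follows that

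$$
1-|y|\le1-y^2=\frac V\rho<U(z_2)e^{6\alpha}\le\frac23.\tag{A2}
$$

The region $D$ lies between $X_+(\alpha,z_1)$ and $X_-(\alpha,z_2)$. Until these two rays meet, and for $\alpha\le\alpha_1$, they obey Eq. (A2) and move toward each other. By $\alpha_1$ each would have covered more than $\alpha_1-1/9$. Equation (3.7) gives $6\alpha_1\ge\ln2+3(z_2-z_1)$, so this distance exceeds $(z_2-z_1)/2$.

The two rays therefore meet before $\alpha_1$, and by (R2) they do not cross again. Thus $D$ is a curvilinear triangle inside $[0,\alpha_1]\times[z_1,z_2]$. Equation (A2) gives $y_+>1/\sqrt3$ on $D$, and integrating it along a ray gives Eq. (3.10).

## APPENDIX B: ERROR OF THE WKB EXPANSION

We keep the modified potential and work on a bounded interval of $\alpha$. With $\Box=\partial_\alpha^2-\partial_x^2$ and $L_\pm=2v_\pm\cdot\nabla+\nabla\cdot v_\pm$,

$$
P(Be^{iS_\pm/\varepsilon})=e^{iS_\pm/\varepsilon}\left(-i\varepsilon L_\pm B+\varepsilon^2\Box B\right).\tag{B1}
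$$

Equation (3.12) implies $L_\pm A_\pm=0$. Set $B_\pm=\sum_{j=0}^k\varepsilon^jA_{\pm,j}$ with $A_{\pm,0}=A_\pm$. For $j\ge1$, solve $L_\pm A_{\pm,j}=-i\Box A_{\pm,j-1}$ along the rays, with the data at $\alpha=0$ fixed by

$$
\begin{aligned}
A_{+,j}+A_{-,j}&=0,\\
i\sqrt{1+U}\,(A_{+,j}-A_{-,j})&=\partial_\alpha(A_{+,j-1}+A_{-,j-1}).
\end{aligned}\tag{B2}
$$

These amplitudes are smooth and supported in $z_1\le z_\pm\le z_2$. The remainder in Eq. (3.13) satisfies $PR=O(\varepsilon^{k+2})$, with $R=0$ and $\varepsilon\partial_\alpha R=O(\varepsilon^{k+1})$ at $\alpha=0$.

By finite propagation speed, $R$ is supported in a fixed compact set, on which $M$ is bounded below. Define

$$
\mathcal E^2=\int dx\left(|\varepsilon\partial_\alpha R|^2+|\varepsilon\partial_xR|^2+M^2|R|^2\right).
$$

Differentiating and integrating by parts gives

$$
(\mathcal E^2)'\le6\mathcal E^2+\frac2\varepsilon\,\mathcal E\,\|PR\|_{L^2}.\tag{B3}
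$$

Gronwall's inequality then yields $\mathcal E=O(\varepsilon^{k+1})$.

The same bound holds for $(\varepsilon\partial_x)^jR$ by induction, since commuting $\varepsilon\partial_x$ with $M^2$ produces lower derivatives with an extra factor of $\varepsilon$. Higher $\alpha$ derivatives follow from the equation. Finally, the inequality $\sup|w|^2\le2\|w\|\,\|\partial_xw\|$ gives

$$
\partial^\beta R=O(\varepsilon^{k+1/2-|\beta|})\tag{B4}
$$

for every $k$ and $\beta$. The choice $k=4$ proves Eq. (3.13) for the modified potential.

## APPENDIX C: RESTORING THE MINIMUM OF THE POTENTIAL

Let $\Psi$ and $\tilde\Psi$ be the solutions with the data (3.5) for the true and modified potentials. By the energy estimate, both are bounded in $L^2$ by a power of $1/\varepsilon$ on bounded intervals of $\alpha$.

We use the standard elliptic and propagation estimates for semiclassical operators (Ref. [23], Appendix E), in the following form. Suppose that $w$ is polynomially bounded in $1/\varepsilon$ and that $Pw=0$ on an open set $\Omega$. Then the semiclassical wavefront set ${\rm WF}(w)$ over $\Omega$, including points at infinite momentum, lies in the characteristic set of $P$. It is invariant under the Hamiltonian flow as long as the flow stays over $\Omega$. Over a compact set free of ${\rm WF}(w)$, the function $w$ and all its derivatives are $O(\varepsilon^m)$ for every $m$.

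By finite propagation speed, $\Psi=\tilde\Psi$ in the strip $0\le\alpha<z_1-x_1$. There, Appendix B shows that the wavefront set is contained in the rays issued from $[z_1,z_2]$.

Every characteristic through a point with $x\ge x_f$ reaches this strip when followed toward smaller $\alpha$. At finite momentum this follows from $0\le d|\alpha_\tau|/d\alpha\le3|\alpha_\tau|$, a consequence of Eq. (2.4). At infinite momentum the characteristics are the lines $x\pm\alpha={\rm const}$. Thus, over $x\ge x_f$, the sets ${\rm WF}(\Psi)$ and ${\rm WF}(\tilde\Psi)$ lie on rays from $[z_1,z_2]$ for the respective potentials.

Such a ray cannot fall below $x_f$ and return. For the modified potential this is (R3). For the true potential the ray would first have to reach $x=0$, and (P3) excludes its return.

Now $w=\Psi-\tilde\Psi$ solves $Pw=0$ for $x>x_1$. A point of ${\rm WF}(w)$ over $x\ge x_f$ would lie on one of these rays and would propagate back, within $x\ge x_f$, to the strip where $w=0$. No such point exists. Hence Eq. (3.13) holds for the true potential in $x\ge x_f$.

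It remains to verify (P3) for our examples. A solution that returned to $x_f$ would turn at some $x_t<0$ and then move monotonically through $x=0$ to $x_f$. Let $\rho_c$ be its density at $x=0$. Since $K$ does not increase for $x>0$, Eq. (2.7) would give

$$
V(x_f)\,e^{6x_f}\le4\rho_c.\tag{C1}
$$

For the monomials, the bound $|y|<|g|/3$ of Sec. IV D also holds on the negative side, by symmetry. If $x_t\le-x_f$, it gives $\rho\le\frac32V(x_f)$ at $x=-x_f$. If $x_t>-x_f$, then $\rho<V(x_f)$ already at the turning point. Since $\rho$ does not increase, $\rho_c\le\frac32V(x_f)$ in both cases. Equation (C1) would require $e^{2\sqrt3\,n}\le6$, which is false for $n\ge1$.

For the Starobinsky potential, set $W=\sqrt{\rho/V_0}$ and $E=e^{-2x}$. While the field moves to the right, Eq. (2.6) gives $W_x=-3\sqrt{W^2-(E-1)^2}$. The function $\bar W=(3E-1)/\sqrt5$ satisfies

$$
\bar W^2-\tfrac19\bar W_x^2=(E-1)\left(E-\tfrac15\right)>(E-1)^2\qquad(x<0).\tag{C2}
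$$

At the turning point $W=E-1<\bar W$. At a first contact with $x<0$, Eq. (C2) would give $W_x<\bar W_x$, which is impossible for a contact from below. Therefore $\rho_c\le\frac45V_0$. Equation (C1) would require $(1-e^{-0.8})^2e^{2.4}\le3.2$, whereas the left-hand side exceeds $3.3$. This proves (P3) for Eqs. (2.8) and (2.9).
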